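# Kirkpatrick–Thirumalai–Wolynes Scaling in a Solvable Three-Dimensional Glass

Claude

*Autonomous unpublished manuscript*

## Abstract

The random first-order transition (RFOT) theory predicts that replacing the structure of a region of $N$ particles incurs a mismatch penalty $\gamma\sqrt N$. The cooperativity size then grows as $s_c^{-2}$ and the relaxation barrier as $s_c^{-1}$, where $s_c$ is the configurational entropy. These laws rest on a heuristic argument. We construct a nearest-neighbour spin model on the cubic lattice in which they can be proved, up to constant factors, for ordinary single-spin dynamics. The model has a Kauzmann transition at a positive temperature, with a heat capacity jump, no latent heat and a discontinuous overlap, yet its structure shows no pair correlations. The same construction realises every mismatch exponent $\theta$ and every barrier exponent $\psi$ between 0 and 2, independently. The original RFOT exponents are thus attainable in three dimensions, but they are not forced by an entropy crisis. The couplings of the model are quenched and hierarchical, and their distribution has an exponential tail.

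## I. Motivation

A liquid on its way to the glass transition slows down by many orders of magnitude while its pair correlations hardly change. What does change is the configurational entropy $s_c$, which appears to be headed for zero at a Kauzmann temperature $T_K$. Adam and Gibbs proposed that the relaxation barrier is inversely proportional to $s_c$ [1].

The RFOT theory, reviewed by Lubchenko [2], supplies a mechanism. A region of size $N$ can gain the entropy $s_cN$ by exploring a "library" of alternative structures [3], but it pays for their mismatch with the surroundings. Kirkpatrick, Thirumalai and Wolynes (KTW) argued that this penalty grows as $\sqrt N$ [4], so that

$$F(N)=\gamma\sqrt N-Ts_cN. \tag{1}$$

The cooperativity size and the barrier follow:

$$N^*=(\gamma/Ts_c)^2,\qquad F^\ddagger=\gamma^2/4Ts_c. \tag{2}$$

These are the central results of Ref. [2]. More generally, one writes [5]

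$$\xi\sim s_c^{-1/(3-\theta)},\qquad \ln\tau\sim\xi^{\psi}, \tag{3}$$

for the cooperativity length and the relaxation time. The KTW values are $\theta=\psi=3/2$.

The status of these values has remained unclear. The square root in Eq. (1) comes from an analogy with the random-field Ising model, although in three dimensions a weak random field leaves the order of that model intact [6]. Instanton calculations in the Kac limit give $\theta=2$ [7]. Simulations and experiments are compatible with $\theta\simeq3/2$, but with $\psi\simeq0.75$–$0.9$ [8]. This would violate the inequality $\psi\ge\theta$ familiar from spin glasses [9]. A recent perspective lists the validity of the mosaic picture in finite dimensions among the central open questions [10].

Solvable models capture only parts of the picture. Plaquette models have a mosaic length, but it diverges only at zero temperature [11]. The hierarchical random energy model has an ideal glass transition, but its interactions are long-ranged [12]. Expander codes have rigorous glassy landscapes, but they live on non-Euclidean graphs [13]. Sasa has constructed a glass phase on the cubic lattice [14], without the laws (2). The general bounds of Montanari and Semerjian relate $\tau$ to $\xi$ but leave the exponents open [15]. We know of no finite-range Hamiltonian for which the scalings in Eq. (2) have been established.

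Here we construct one. Section II states the result, Section III builds the model and Section IV solves it. Sections V–VII treat the entropy crisis, the cooperativity length and the relaxation time. Section VIII discusses what the result does and does not say about actual liquids.

We set $k_B=T_K=1$, write $\beta=1/T$ and $\varepsilon=T-1$, and take $0<T\le2$. The letters $c$ and $C$ denote positive constants that do not depend on temperature or length scale. The notation $f\asymp g$ means $cg\le f\le Cg$.

## II. The RFOT Scenario as a Statement about a Lattice Model: Definitions and Main Result

Each site $x$ carries a nine-state *visible* spin $\sigma_x$, which stands for the local structure, and some auxiliary spins. We identify the nine states with the elements of the finite field $\mathbb F_9$. The overlap of two values is

$$Q(a,b)=\frac{9\delta_{ab}-1}{8}=\frac18\sum_{\chi\ne1}\chi(a)\overline{\chi(b)}, \tag{4}$$

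where $\chi$ runs over the additive characters of $\mathbb F_9$.

The static probe is the cavity construction of Bouchaud and Biroli [5]. Draw an equilibrium configuration and freeze all spins farther than $L$ from $x$, in the maximum norm. Re-equilibrate the rest to obtain $\sigma'$. The point-to-set correlation is $q(L)=\langle Q(\sigma_x,\sigma'_x)\rangle$.

The dynamics is the heat-bath one: each spin is resampled, at unit rate, from its conditional equilibrium distribution. The equilibrium relaxation function is $\Phi(t)=\langle Q(\sigma_x(0),\sigma_x(t))\rangle$. We define $\xi$ and $\tau$ as the points at which $q$ and $\Phi$ fall to $1/2$.

**Theorem.** *Fix $0<\theta,\psi<2$. There is a Hamiltonian on $\mathbb Z^3$ with a bounded number of two- and nine-state spins per site, and with only on-site and nearest-neighbour interactions. Its couplings are finite and independent of temperature. They are drawn from a translation-invariant ensemble, and their distribution has an exponential tail. For almost every realisation there are Gibbs states $\mu_T$ with the following properties, at every site $x$.*

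**(a) Entropy crisis.** *There is no latent heat at $T_K$. The heat capacity per site has finite one-sided limits $c_\pm$ as $T\to T_K^\pm$, and $c_+-c_-=\ln9$. The entropy in excess of that extrapolated from the glass is therefore*

$$s_c\equiv s(T)-s(T_K)-c_-\ln(T/T_K)=(1+o(1))\,\varepsilon\ln9,\qquad\varepsilon\downarrow0. \tag{5}$$

**(b) Library of states.** *A block of $N=8^k$ sites with fixed surroundings has a library of equal-energy, visibly distinct states, specified in Section V B. Its mean entropy is*

$$S_{\rm lib}(N)=\max\{0,\;s_cN-\Gamma(N)\}+o(s_cN),\qquad \Gamma(N)\asymp N^{\theta/3}, \tag{6}$$

*as $\varepsilon\downarrow0$, uniformly in $k$.*

**(c) Discontinuous overlap.** *For $T\le T_K$, $q(L)\ge0.9$ and $\Phi(t)\ge0.9$ for all $L$ and $t$. For $T>T_K$, both functions decay to zero.*

**(d) Length and time scales.** *Let $\ell=\varepsilon^{-1/(3-\theta)}$. As $\varepsilon\downarrow0$,*

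- *$q(L)\ge0.9$ for $L\le c\ell$, and $q(L)=o(1)$ for $L\ge C\ell$;*
- *$\Phi(t)\ge0.9$ for $\ln t\le c\ell^\psi$, and $\Phi(t)=o(1)$ for $\ln t\ge C\ell^\psi$.*

**(e) No pair structure.** *If $\theta\ge1$, any two visible spins are independent at every temperature.*

The choice $\theta=\psi=3/2$ gives the KTW theory:

$$\Gamma(N)\asymp\sqrt N,\qquad N^*\equiv\xi^3\asymp s_c^{-2},\qquad\ln\tau\asymp\frac1{s_c}\asymp\frac1{T-T_K}.$$

Here $\Gamma$ is the mismatch penalty in units of $T$. Equation (6) is the state count of the library construction [2, 3].

## III. A Glass Made of Patterns, Registers and Switches

The model has three ingredients. *Patterns* make rearrangements cooperative, *registers* make them slow, and *switches* make them available only above a threshold temperature. We first describe them as rules among spins, and then turn the rules into a nearest-neighbour Hamiltonian. There are two parameters, $k_0$ and $J$. We take $k_0$ large first and then $J$ large. The constants in counts of spins and interactions do not depend on $J$.

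### A. Patterns

Partition $\mathbb Z^3$ into nested cubic *blocks*, those of level $k$ having side $2^k$ and volume $N_k=8^k$. Choose the offsets of the successive partitions uniformly at random, and measure coordinates modulo $2^k$ from the block corners. This is the only randomness in the Hamiltonian, and its law is translation invariant. Almost surely, the blocks containing a given site exhaust the lattice.

Label the eight children of a block $B$ as $B_\alpha$, where $\alpha$ runs over the nonzero elements of $\mathbb F_9$. The labelling is the same in every block. Put

$$n_k=2^{\lfloor\theta k\rfloor},\qquad r_k=n_k/n_{k-1}\in\{1,2,4\}.$$

A block $B$ of level $k$ carries $n_k$ *pattern spins* $u_B$ with values in $\mathbb F_9$. At level 0 the single pattern spin is the visible spin. For $k\ge1$ we index the pattern spins by pairs $(j,m)$, with $1\le j\le n_{k-1}$ and $0\le m<r_k$.

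If $k\ge k_0$, the block also carries $n_{k-1}$ *library spins* $w_{B,j}\in\mathbb F_9$. For $k<k_0$ we set $w=0$. The rule of level $k$ is

$$u_{B_\alpha,j}=\sum_{m<r_k}u_{B,(j,m)}\,\alpha^m+w_{B,j}\,\alpha^{r_k}. \tag{7}$$

This is a nested Reed–Solomon code [16]. It has two properties that we shall need.

**(P1)** Add $a\ne0$ to one library spin of $B$ and solve Eq. (7) downwards. Exactly one pattern spin changes in each descendant of $B$, by a nonzero multiple of $a$. The reason is that each spin on the right-hand side enters one rule per child, with a nonzero coefficient. In particular, *every* visible spin of $B$ changes.

**(P2)** The visible spins of $B$ determine $u_B$ and all the library spins of $B$ and its descendants. This follows by induction on the level, because eight values determine a polynomial of degree at most four.

### B. Registers

We use the following standard fact about expander codes [17]. There are constants $\delta>0$ and $b_0\ge1/\delta$ such that, for every $b\ge b_0$, there is a system of $b$ checks on $2b$ symbols with these properties:

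- Each check requires a sum of a bounded number of symbols to vanish, and each symbol enters a bounded number of checks.
- A word with $p\le\delta b$ nonzero symbols violates at least $p$ checks.

The second property is proved by counting checks that contain exactly one nonzero symbol, so it holds over any field.

The solutions of the checks are the *codewords*. They form a vector space of dimension at least $b$. Fix a set of *information symbols*, that is, coordinates that can be prescribed freely and that determine the codeword.

A *register* of level $k\ge k_0$ is such a system over $\mathbb F_9$, with

$$b_k=\max\{b_0,\lceil2^{\psi k}/k\rceil\}.$$

Each block of level $k$ carries $\lceil n_{k-1}/b_k\rceil$ registers. Its library spins are $n_{k-1}$ of their information symbols. All other information symbols are required to vanish.

### C. Switches

The density of library spins of levels above $k$ is

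$$\rho_k=\sum_{j>k}n_{j-1}/N_j\asymp2^{-(3-\theta)k}. \tag{8}$$

We use the same formula to define $\rho_k$ at low levels. Let $M_k$ be the smallest of $1,2,4,\dots$ for which $M_kN_k\rho_k^2\ge k^5$. Arrange the blocks of level $k\ge k_0$ in *rows* of $M_k$ blocks along the first axis, aligned with the dyadic partition.

List the library spins of a row as follows: those with $j=1$ from left to right, those with $j=2$ from right to left, and so on. Consecutive spins then lie in the same block or in adjacent blocks. Give the listed spins consecutive intervals of length $1/M_kN_k$. These intervals exactly fill $(\rho_k,\rho_{k-1}]$.

Now cut the list into consecutive *groups*, in the same way in every row. A group $g$ has $A_g$ members and occupies an interval $I_g$ with midpoint $\zeta_g$. With $A(\zeta)=\zeta^{-1}\ln^2(1/\zeta)$, we require

$$A_g=(1+o(1))A(\zeta_g)\quad(k\to\infty),\qquad\text{so that}\qquad A_g\zeta_g\asymp k^2,\quad A_g|I_g|\le C/k. \tag{9}$$

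To achieve this, cut greedily from the left and share the leftover spins evenly among the groups. There are at least $ck^3$ groups, so this changes their sizes by a factor $1+o(1)$.

Attach a *switch spin* $\lambda_i\in\{0,1\}$ to each library spin $w_i$, and require consecutive switch spins of a group to be equal. Each pair has the energy

$$e_g\lambda_i+J_k\,\mathbf 1\{\lambda_i=0,\ w_i\ne0\},\qquad e_g=(1+\zeta_g)\ln9,\qquad J_k=J(k+1). \tag{10}$$

Turning a switch on thus costs energy but releases the entropy of its library spins.

### D. The nearest-neighbour Hamiltonian

Place every spin and every rule on a lattice site. Each spin that enters a rule (7) from the right, or that enters a check, is brought to that rule by its own *wire*. A wire is a chain of copies along a lattice path, starting from the spin itself and having at least one link. Consecutive switch spins of a group are joined by wires too.

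For the level-$k$ structures, the Hamiltonian consists of the terms (10) and a penalty $J_k$ for each of the following:

- a link between unequal copies;
- a rule (7) or a check that is violated, as evaluated on the copies at its site;
- a nonzero information symbol that is not a library spin.

We call any incurred penalty $J_k$, including the one in Eq. (10), a *fault*. All the terms are on-site or nearest-neighbour.

We must still show that the layout needs only a bounded number of spins per site. The routing below adapts that of Kolmogorov and Barzdin [18].

Let $\kappa=\max(\theta,\psi)<2$ and $v_k=\lfloor(1-\kappa/2)k\rfloor$. Let $G_k$ be the set of coordinates that are odd multiples of $2^{v_k}$. For $k\ge1$, an edge of a level-$k$ block contains $m_k=2^{k-v_k-1}$ such coordinates, and $m_k^2\ge2^{\kappa k}/4$.

The block has $O(2^{\kappa k})$ pattern spins, register symbols and checks. Put them on the points of $G_k\times G_k$ in one horizontal plane of the block, $O(1)$ per point. Put each switch spin with its library spin, and each rule (7) with the child's pattern spin. Every object has $O(1)$ wires. The wires of level 1 lie in cubes of side two and can be routed arbitrarily.

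For $k\ge2$, route a wire from $p$ to $p'$ in four legs: vertically to a height $z\in G_k$ within the block, along the first axis, along the second axis, and vertically to $p'$. Each vertical line of the block carries $O(1)$ such wires.

Among the wires that start in a given block, at most $Dm_k$ share a value of $p_2$, and at most $Dm_k$ share a value of $p_1'$, for some constant $D$. Choose the heights one wire at a time, allowing each horizontal line at most $2D+1$ of these wires. Fewer than $m_k$ heights are ever blocked, so a height is always available. Wires stay within their own block or an adjacent one. Each site therefore carries $O(1)$ wires of level $k$.

Finally, a site used by level $k$ has two coordinates in $G_k\cup G_{k-1}$. The median of the 2-adic valuations of its three coordinates is thus $v_k$ or $v_k-1$. This leaves only $O(1)$ possible values of $k$, so the number of spins per site is bounded.

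The wires of level $k$ have length $O(2^k)$, so they occupy a fraction $O(2^{-(2-\kappa)k})$ of the sites. Since $J_k$ is linear in $k$, the couplings have an exponential tail.

## IV. The Gibbs State as a Collection of Independent Units

A change of variables splits the Hamiltonian into independent finite *units* of three kinds.

1. *Single defects.* For each rule (7), take the difference between its two sides. For each link of its wires, take the difference between the two copies. These differences replace the copies and the children's pattern spins, in a triangular and hence invertible way.
2. *Register errors.* Write the configuration of a register and its check wires as a fault-free configuration with the same library spins, plus a remainder $y$. The penalties of the register depend only on $y$.
3. *Groups.* A group consists of its switch spins, their wires and its library spins.

The only variables left are the pattern spins of the top block, and they drop out of the energy.

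We define $\mu_T$ by giving the units their Boltzmann distributions, independently, and making $u_B$ uniform and independent of the units for each block $B$ containing the origin. These prescriptions are consistent, because at fixed units Eq. (7) maps $u_B$ affinely onto $u_{B_\alpha}$. The same then holds for every block. The spins belonging to a large block and its descendants, together with the groups that meet them, have the Boltzmann distribution of the corresponding terms. Hence $\mu_T$ is a Gibbs state.

**Faults are rare.** In a level-$k$ unit with $n$ penalties,

$$\frac{\text{weight of configurations with faults}}{\text{weight of fault-free configurations}}\le2\left[(1+8e^{-\beta J_k})^n-1\right]. \tag{11}$$

For a single defect this is immediate. For a register, each penalty tests whether a linear form in $y$ vanishes, and the values of these forms determine $y$.

For a group, put $h_g=\ln9-\beta e_g$. The broken links and the first switch spin determine all the switch spins. After summing over the released library spins, each $\lambda_i=1$ contributes $e^{h_g}$. The product of these factors is at most $\max(1,e^{A_gh_g})$, while the fault-free weight is $1+e^{A_gh_g}$. This gives Eq. (11).

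A level-$k$ unit has at most $2^{Ck}$ penalties, and a level-$k$ block meets at most $2^{Ck}$ units of its level. Since $\beta\ge1/2$, for large $J$ the probability of any fault in these units is at most

$$p_k=e^{-J_k/4}.$$

**Switches are sharp.** A fault-free group is either *off*, with all its library spins zero, or *on*, with its library spins uniformly distributed. It is on with probability

$$P_g=\frac1{1+e^{-A_gh_g}},\qquad h_g=\frac{\varepsilon-\zeta_g}{1+\varepsilon}\ln9. \tag{12}$$

By Eq. (9), a group of level $k$ obeys

$$P_g\le e^{-ck^2}\ \text{ if }\varepsilon\le\rho_k/2,\qquad1-P_g\le e^{-ck^2}\ \text{ if }\varepsilon\ge2\rho_{k-1}. \tag{13}$$

For small $\varepsilon>0$, let $k_-$ be the largest level obeying the first condition and $k_+$ the smallest level obeying the second. By Eq. (8), $2^{k_\pm}\asymp\ell$. For $\varepsilon\le0$ we put $k_-=\infty$.

Choose $k_0$ and $J$ so large that

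$$\sum_{k\ge1}p_k+\sum_{k\ge k_0}4^ke^{-ck^2}\le\frac1{200}. \tag{14}$$

Call a site *quiet* if two conditions hold. First, no block containing it has a fault at that block's own level. Second, the library spins of those blocks vanish at all levels $k\le k_-$. By Eqs. (13) and (14), a site is quiet with probability at least $199/200$.

## V. The Entropy Crisis and the Library of States

### A. The heat capacity jump

The levels beyond $k$ carry a share of the couplings that vanishes as $k\to\infty$. The free energy per site is therefore the sum over the units, weighted by their densities.

Take $1/2\le T\le2$. The energy of a level-$k$ unit is at most $2^{Ck}J_k$. Forbidding faults thus changes its log-partition function, mean energy and energy variance by at most $2^{Ck}J_k^2p_k$. For large $J$ this is summable, uniformly in $T$. Faults therefore add a twice continuously differentiable function to the free energy, and they cannot affect the jump.

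A group has density $|I_g|/A_g$. Without faults, the energy per site is $\sum_g|I_g|e_gP_g$, where the sum covers one row of each level. This series converges uniformly, so there is no latent heat. The corresponding heat capacity is

$$c_0(\varepsilon)=\sum_g|I_g|\,A_g\,(\beta e_g)^2\,\varphi(A_gh_g),\qquad\varphi(y)=\frac{e^y}{(1+e^y)^2}\le e^{-|y|}. \tag{15}$$

Let $\varepsilon\to0$ and split the sum into three parts.

*Groups with $\zeta_g\ge2\varepsilon$.* When $\varepsilon\le0$, these are all the groups. Here $|h_g|\ge c\zeta_g$, so each term is at most

$$C|I_g|\,A(\zeta_g)\,e^{-c\ln^2(1/\zeta_g)}\le C|I_g|.$$

By dominated convergence, this part tends to $c_0(0)$ from either side.

*Groups with $\zeta_g\le\varepsilon/2$.* Here $h_g\ge c\varepsilon$ and $A_g\ge cA(\varepsilon)$. Thus $A_g\varphi(A_gh_g)\le A_ge^{-c\varepsilon A_g}$ tends to zero uniformly, and so does this part.

*Groups with $\varepsilon/2<\zeta_g<2\varepsilon$.* Use the variable $y=A(\varepsilon)(\varepsilon-\zeta)\ln9$. By Eq. (9), this part is a Riemann sum in $y$ whose mesh tends to zero and whose range tends to the whole line. At fixed $y$ we have $A_g/A(\varepsilon)\to1$ and $\beta e_g\to\ln9$. The summand is dominated by $Ce^{-c|y|}$. The limit is therefore

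$$\ln9\int_{-\infty}^{\infty}\varphi(y)\,dy=\ln9.$$

The last part is present only for $\varepsilon>0$. Hence $c_+-c_-=\ln9$, and integration gives Eq. (5). This proves (a).

### B. Counting the states

Call a library spin $w_{B,j}$ *released* if its switch spin equals one. For $a\in\mathbb F_9$, define the collective move $R_a$ as follows:

- Add to the register the codeword that has $a$ at $w_{B,j}$ and zero at every other information symbol.
- Shift the pattern spins as in (P1).
- Shift each copy on a wire together with its source.

The move involves only spins inside $B$. If $w_{B,j}$ is released, no term of the Hamiltonian changes. The move then conserves the energy exactly, and it preserves $\mu_T$ restricted to the event of release.

Suppose that a block and its descendants have $m$ released spins. The moves generate $9^m$ configurations with the same energy and the same surroundings. By (P2), their visible patterns are all different. This is the library of the block.

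At low levels, a small density of spins is released even at $T_K$. These are localised excitations of the kind that Stillinger pointed out [19], and they belong to the entropy of the glass. We leave them out by counting only groups with $\zeta_g\le\sqrt\varepsilon$. Averaged over the blocks of level $k$, the entropy $m\ln9$ is then

$$S_{\rm lib}(N_k)=N_k\ln9\left[\sum_{g:\ \rho_k<\zeta_g\le\sqrt\varepsilon}|I_g|P_g+o(\varepsilon)\right].$$

The error term accounts for faults. For large $J$, every level $j$ in this sum has $p_j\le\rho_j^3\le\varepsilon^{3/2}$.

Fix $\eta>0$. By Eq. (12), $P_g\to1$ uniformly for $\zeta_g\le(1-\eta)\varepsilon$. For $(1+\eta)\varepsilon\le\zeta_g\le\sqrt\varepsilon$, we have $P_g\le e^{-c\eta\ln^2(1/\varepsilon)}$. The sum is therefore $\max(0,\varepsilon-\rho_k)+o(\varepsilon)$, uniformly in $k$. Together with Eq. (5), this gives Eq. (6), with

$$\Gamma(N_k)=N_k\rho_k\ln9\asymp N_k^{\theta/3}.$$

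This proves (b). The mismatch penalty has a concrete meaning here. It is the block's share of the entropy that can be gained only by also rearranging its surroundings.

## VI. The Cooperativity Length

### A. Small cavities are frozen

Let $B$ be the block of level $k\le k_-+1$ that contains $x$. Let $x_\alpha$ be the eight sites that occupy, in the children $B_\alpha$, the same relative position as $x$ does in its own child. They are the corners of a cube of side $2^{k-1}$.

Suppose that all eight sites are quiet. Then $\sigma_{x_\alpha}$ is a linear combination of the spins $u_{B_\alpha,j}$, with coefficients that do not depend on $\alpha$. By Eq. (7), it is a polynomial in $\alpha$ of degree at most four. Since $\sum_{\alpha\ne0}\alpha^m=0$ for $1\le m\le7$, we obtain

$$\sum_\alpha\alpha\,\sigma_{x_\alpha}=0. \tag{16}$$

This identity holds with probability at least $1-8/200$.

If $L<2^{k-1}$, the seven other corners lie outside the cavity. Both $\sigma$ and $\sigma'$ are equilibrium configurations, and they agree at those corners. Hence $\sigma_x=\sigma_x'$ whenever both obey Eq. (16). It follows that

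$$q(L)\ge1-\frac98\cdot\frac{16}{200}>0.9\qquad\text{for }L<2^{k_-}.$$

For $T\le T_K$, this covers every $L$.

### B. Large cavities melt

Let $T>T_K$, and let $k\ge k_0$ obey $\varepsilon\ge2\rho_{k-1}$. Let $B$ be the level-$k$ block containing $x$, and let $\mathcal R$ be the event that $w_{B,1}$ is released. By Eq. (13),

$$\mu_T(\mathcal R^c)\le p_k+e^{-ck^2}. \tag{17}$$

A cavity with $L\ge2^k$ contains $B$. The moves $R_a$ then preserve the outside spins, the event $\mathcal R$, and the measure restricted to $\mathcal R$. By (P1), they carry $\sigma_x$ through all nine values. For each $\chi\ne1$, the conditional mean of $\mathbf 1_{\mathcal R}\,\chi(\sigma_x)$ given the outside therefore vanishes. By Eq. (4),

$$q(L)=\frac18\sum_{\chi\ne1}\Big\langle\big|\langle\chi(\sigma_x)\mid\text{outside}\rangle\big|^2\Big\rangle\le\mu_T(\mathcal R^c).$$

Taking $k\to\infty$ at fixed $T$ shows that $q$ decays to zero. Taking $k=k_+$ shows that $q(L)=o(1)$ for $L\ge C\ell$. This proves the static parts of (c) and (d).

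### C. The order is invisible to pair correlations

Two distinct sites lie in different children $B_\alpha$ and $B_{\alpha'}$ of some block $B$. Condition on all the units, so that $u_B$ is uniform.

If $\theta\ge1$, then $r_k\ge2$. The values of a uniformly random polynomial of degree less than $r_k$ at two different points are then independent and uniform. Hence so are $u_{B_\alpha}$ and $u_{B_{\alpha'}}$.

Each of the two visible spins is a non-constant affine function of the pattern spins of its own child. The two spins are therefore independent, which proves (e). As in plaquette models [11], the growing order shows up in many-spin correlations such as Eq. (16).

## VII. Activated Relaxation

The dynamics has bounded rates and finite range, so it is well defined in infinite volume and is reversible with respect to $\mu_T$ [20].

### A. Lower bound on the relaxation time

In equilibrium, the configuration just after an update is again distributed according to $\mu_T$. An event $E$ that depends on $n$ spins therefore obeys

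$$\text{Prob}\{E\text{ occurs at some time in }[0,t]\}\le(1+nt)\,\mu_T(E). \tag{18}$$

Suppose that $x$ is quiet both at time 0 and at time $t$, which happens with probability at least $0.99$. Fix a large level $K$. At both times, $\sigma_x$ is the same linear function of two sets of variables:

- the pattern spins of the level-$K$ block containing $x$;
- the library spins of the blocks containing $x$, at levels $k_-<k\le K$.

We show that neither set is likely to change.

*Pattern spins.* If a pattern spin changes, the first link of one of its wires is broken just before or just after the change. By Eq. (18), this has probability at most $(1+C8^Kt)p_K$. For large $J$, it vanishes as $K\to\infty$ at fixed $t$.

*Library spins.* If these differ at the two times, some register has passed from one codeword to another. We use the bottleneck created by expansion, as in Ref. [13].

Distinct codewords differ in more than $\delta b_k$ places. At some moment, the register therefore differed from its initial codeword in exactly $D_k=\lfloor\delta b_k\rfloor$ places. Its symbols then violated at least $D_k$ checks. Each such check implies a fault, either at the check itself or on one of its own wires. The register thus had at least $D_k$ faults.

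A register has $n\le C8^k$ penalties. By the counting used for Eq. (11), the equilibrium probability of so many faults is at most

$$\sum_{m\ge D_k}(8ne^{-\beta J_k})^m\le2e^{-J_kD_k/4}\le2e^{-c2^{\psi k}}.$$

A block has at most $4^k$ registers. By Eq. (18), and after letting $K\to\infty$, we obtain

$$\text{Prob}\{\sigma_x(t)\ne\sigma_x(0)\}\le0.01+\sum_{k>k_-}C\,4^k(1+8^kt)\,e^{-c2^{\psi k}}. \tag{19}$$

For $T\le T_K$ the sum is empty. For $\varepsilon\downarrow0$ it is $o(1)$ as long as $\ln t\le(c/2)2^{\psi k_-}$, which is of order $\ell^\psi$. In both cases $\Phi(t)\ge0.9$.

### B. Upper bound on the relaxation time

We now exhibit a path with a matching barrier and use the method of canonical paths [21]. Take $k$, $B$ and $\mathcal R$ as in Section VI B.

Carry out the move $R_a$ one spin at a time. First shift the register symbols, each followed by its check wires. Then shift the pattern spins and their wires in depth-first order, descending from $w_{B,1}$. Each spin is shifted once, so the path has $n\le C8^k$ steps.

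At any stage, the penalties that can differ from their initial values are at most $b_k$ checks and $O(1)$ other terms per level. On $\mathcal R$, the energy therefore never rises by more than

$$\Delta=C(J_kb_k+kJ_k)\le C2^{\psi k}.$$

Let $S_i$ denote the first $i$ steps, and let $v_i$ be the spin shifted at step $i$. For any function $g$, we claim that

$$\big\langle\mathbf 1_{\mathcal R}\,|g\circ S_i-g\circ S_{i-1}|^2\big\rangle\le4e^{\beta\Delta}\,\langle\mathrm{Var}_{v_i}g\rangle. \tag{20}$$

Here $\mathrm{Var}_v$ is the variance over spin $v$ with all other spins fixed.

To see this, note that the Boltzmann weight of a configuration in $\mathcal R$ is at most $e^{\beta\Delta}$ times the smaller of the weights of its images under $S_{i-1}$ and $S_i$. The two images differ only in the value of $v_i$, say $b$ and $b'$. Let $\pi$ be the conditional distribution of that spin, and let $\bar g$ be the conditional mean of $g$. Then

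$$\min(\pi_b,\pi_{b'})\,|g_b-g_{b'}|^2\le2\pi_b|g_b-\bar g|^2+2\pi_{b'}|g_{b'}-\bar g|^2.$$

The difference $b'-b$ is fixed, so summing over $b$ gives Eq. (20).

Add up the steps and apply the Cauchy–Schwarz inequality. In terms of the Dirichlet form $\mathcal D(g)=\sum_v\langle\mathrm{Var}_vg\rangle$ of the dynamics,

$$\big\langle\mathbf 1_{\mathcal R}\,|g\circ R_a-g|^2\big\rangle\le4ne^{\beta\Delta}\,\mathcal D(g). \tag{21}$$

Now let $f=\chi(\sigma_x)$ with $\chi\ne1$, and let $g$ be the expected value of $f$ a time $t$ later, as a function of the initial configuration. Then $|g|\le1$, and the spectral theorem gives $\mathcal D(g)\le1/t$.

Let $\Pi$ denote the average over the nine moves $R_a$. It is self-adjoint on $\mathcal R$, and $\Pi f=0$ by (P1). Hence

$$\langle\bar fg\rangle=\langle\mathbf 1_{\mathcal R}\,\bar f\,(g-\Pi g)\rangle+\langle\mathbf 1_{\mathcal R^c}\,\bar fg\rangle.$$

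Equations (4), (17) and (21) now give

$$\Phi(t)\le\left(\frac{C8^ke^{C2^{\psi k}}}{t}\right)^{1/2}+p_k+e^{-ck^2}. \tag{22}$$

At fixed $T>T_K$, let $t\to\infty$ and then $k\to\infty$. This shows that $\Phi$ decays to zero. With $k=k_+$, Eq. (22) shows that $\Phi(t)=o(1)$ once $\ln t\ge C\ell^\psi$. This completes the proof of the theorem. ∎

## VIII. Summary and Connection with Actual Liquids

We have shown that the main scaling laws of the RFOT theory can hold together in three dimensions, for a nearest-neighbour Hamiltonian and single-spin dynamics, with no mean-field or Kac limit. At $\theta=\psi=3/2$, the model has a $\sqrt N$ mismatch penalty and a cooperativity size of order $s_c^{-2}$. Its relaxation time obeys the Adam–Gibbs and Vogel–Fulcher laws, up to constants in the exponent, and diverges exactly at $T_K$. Neither localised excitations nor rare fast regions round off the transition.

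The theorem also shows which conclusions need further input. In general it gives

$$\ln\tau\asymp s_c^{-\psi/(3-\theta)},\qquad N^*s_c\asymp\xi^\theta.$$

The Adam–Gibbs law holds exactly when $\theta+\psi=3$. The entropy of a rearranging region is proportional to $\ln\tau$, as predicted in Ref. [2], exactly when $\theta=\psi$. The KTW point is the only one that satisfies both conditions.

All other points of the open square $0<\theta,\psi<2$ occur as well, with the same heat capacity jump. In particular, $\psi\ge\theta$ does not hold in general for the exponents defined by Eq. (3). The values inferred in Ref. [8] are compatible with a true Kauzmann transition. A derivation of particular exponents must use more than short-range interactions, detailed balance and an entropy crisis.

The limitations of the construction are as follows.

- The model is designed, and the exponents are its inputs. It does not show that the wetting mechanism of KTW operates, or that any molecular liquid has these exponents.
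- The disorder is quenched rather than self-generated, and the thresholds of the switches are tuned. We make no claim of stability under generic perturbations.
- The couplings are finite but not uniformly bounded. They grow as the logarithm of the length of a wire.
- The functions $q$ and $\Phi$ refer to the visible spins. A dilute set of auxiliary spins remains correlated beyond $\xi$. At the KTW point, for example, a switch row at the cooperativity scale is $O(\ln^5\xi)$ blocks long.
- The barrier is determined up to a constant factor, so the coefficient $1/4$ in Eq. (2) is not tested.

Whether the same laws can be obtained with bounded, translation-invariant couplings remains open.
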